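\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\dWP}{d_{\mathit{WP}}}
\newcommand{\II}{I\!\!I}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\re}{Re}

\title[Dual volume and the Thurston metric]{The Weil--Petersson bound for the dual volume, via the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

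\begin{abstract}
We give a short proof of Mazzoli's bound for the dual volume of the convex core of a quasi-Fuchsian manifold in terms of the Weil--Petersson distance between its two boundary metrics. The proof needs no rigidity theorem for convex boundaries and no surfaces of constant curvature. It also lowers the constant from about $7.3459$ to $3\sqrt{\pi}\approx 5.3174$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq2$, and $\Teich$ is its Teichm\"uller space, with the Weil--Petersson distance $\dWP$. A quasi-Fuchsian manifold $M\cong\Sigma\times\R$ determines two pairs of points of $\Teich$. The first consists of the conformal structures at infinity $c^\pm$, which parametrize such manifolds by Bers' theorem \cite{Bers}. The second consists of the hyperbolic metrics $m^\pm$ on the boundary of the convex core $CM$. Brock \cite{Brock} discovered that $\Vol(CM)$ is coarsely comparable to $\dWP(c^-,c^+)$, and Schlenker \cite{Sch13} proved the explicit inequality
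\[
V_R(M)\leq 3\sqrt{\pi}\,(g-1)^{1/2}\,\dWP(c^-,c^+)
\]
for the renormalized volume.

Let $\mu^\pm$ be the bending laminations of $\partial CM$, and let $L=L_{\mu^+}(m^+)+L_{\mu^-}(m^-)$ be their total length. The \emph{dual volume} of the convex core is
\[
V_C^*(M)=\Vol(CM)-\tfrac12L .
\]
Mazzoli \cite[Theorem A]{Maz19} proved that $\abs{V_C^*(M)}\leq C(g-1)^{1/2}\dWP(m^-,m^+)$ with $C\approx7.3459$, and later \cite{Maz21} that $V_C^*(M)\geq0$. We prove both results, with Schlenker's constant in place of $C$.

\begin{theoremx}\label{thm:main}
Every quasi-Fuchsian manifold $M$ homeomorphic to $\Sigma\times\R$ satisfies
\[
0\leq V_C^*(M)\leq3\sqrt{\pi}\,(g-1)^{1/2}\,\dWP(m^-,m^+).
\]
\end{theoremx}

The argument of \cite{Maz19} integrates a Schl\"afli formula along a path of manifolds with prescribed boundary metrics. To produce the path, it replaces $\partial CM$ by Labourie's surfaces of constant curvature \cite{Lab} and applies Schlenker's rigidity theorem \cite{Sch06}. It returns to the convex core through a compactness argument and the convergence of landslides to earthquakes \cite{BMS}, and it concludes with the bending estimates of \cite{BCY,BBB}. Dular and Schlenker \cite{DS} have recently shown that $(m^-,m^+)$ are global coordinates, of class $C^1$ off the Fuchsian locus. This supplies such a path directly, but their proof builds on the same surfaces and on Mazzoli's convergence result.

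Here we never prescribe the boundary metric of a $3$-manifold. Each of the two projective structures at infinity $Z^\pm$ has an \emph{energy} $E(Z^\pm)$, the Liouville action of its Thurston metric, and Polyakov's formula gives
\[
V_C^*(M)=V_R(M)-\tfrac14E(Z^+)-\tfrac14E(Z^-).
\]
We establish two inequalities, both by arguments on surfaces:
\[
V_R(M)\leq\tfrac14\dWP(c^-,c^+)^2,\qquad E(Z^\pm)\geq2\,\dWP(c^\pm,m^\pm)^2 .
\]
If $m^-=m^+$, the triangle inequality then gives $V_C^*(M)\leq0$. In general, Nehari's theorem limits the slope in the first inequality, and the same computation gives the upper bound of Theorem \ref{thm:main}. Apart from classical facts on Teichm\"uller space and grafting, we quote only the two standard formulas for the renormalized volume in Theorem \ref{thm:W}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the quoted results and derives the identity above. The two inequalities are proved in Sections \ref{sec:VR} and \ref{sec:energy}. In Section \ref{sec:dual} we obtain $V_C^*\geq0$ by slicing with planes, and then deduce Theorem \ref{thm:main}.

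\section{Preliminaries}\label{sec:prelim}

We normalize the Weil--Petersson metric as in \cite{Maz19}. Let $h=\rho\abs{dz}^2$ be the hyperbolic metric of $c\in\Teich$. A cotangent vector at $c$ is a holomorphic quadratic differential $q$, and $\norm{q}^2=\int\abs{q}^2\rho^{-1}dx\,dy$. A tangent vector is represented by a harmonic Beltrami differential $\nu=\bar\phi/\rho$, with $\phi$ a holomorphic quadratic differential. Equivalently, it is represented by the traceless Codazzi tensor $\psi=2\re\phi$, viewed as a variation of $h$. Its norm is given by
\begin{equation}\label{eq:WP}
\norm{\nu}^2=\int_\Sigma\abs{\nu}^2\,da_h=\frac18\int_\Sigma\abs{\psi}^2\,da_h .
\end{equation}
The length function $L_\mu$ of a measured lamination is smooth on $\Teich$, and both $L_\mu(m)$ and $(dL_\mu)_m$ are continuous in $(m,\mu)$ \cite{Ker}.

\subsection{Grafting}
Let $\Proj$ be the space of marked complex projective structures on $\Sigma$, for either choice of orientation. The Schwarzian derivative makes it a bundle over $\Teich$ with fibres $\Proj(c)\cong\R^{6g-6}$. The following facts are surveyed in \cite{Dum}.

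\begin{theorem}[Thurston; see \cite{KT,KP}]\label{thm:graft}
Grafting, $(m,\mu)\mapsto\Gr_\mu m$, is a homeomorphism $\Teich\times\mathcal{ML}\to\Proj$. The structures at infinity of $M$ are $Z^\pm=\Gr_{\mu^\pm}m^\pm\in\Proj(c^\pm)$. Each $Z=\Gr_\mu m\in\Proj(c)$ carries a conformal metric $\tau=e^{2u}h$, its \emph{Thurston metric}, with these properties.
\begin{enumerate}
\item The function $u$ is nonnegative and $C^{1,1}$, and it depends continuously on $Z$ in the uniform topology.
\item The area of $\tau$ is $2\pi\abs{\chi(\Sigma)}+L_\mu(m)$.
\item There is a $1$-Lipschitz map $(\Sigma,\tau)\to(\Sigma,m)$ homotopic to the identity. Over the complement of the support of $\mu$ it is an isometry, and there $Z$ is the projective structure defined by the hyperbolic metric.
\end{enumerate}
\end{theorem}

Call $Z$ \emph{simple} if $\mu=t\gamma$ for some simple closed geodesic $\gamma$ and some $t>0$. Simple structures are dense in $\Proj$. For these, $(\Sigma,\tau)$ is the union of the hyperbolic surface $S$ obtained by cutting $m$ along $\gamma$, and of the flat annulus $A=\gamma\times[0,t]$ with metric $dx^2+dy^2$. The function $u$ is smooth up to the boundary on each piece. Since $e^{-2u}\tau$ has curvature $-1$,
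\begin{equation}\label{eq:liouville}
\Delta_\tau u=\mathbf 1_S-e^{-2u},
\end{equation}
where $\Delta$ is the trace of the Hessian.

The curvature of a simple $\tau$ lies in $[-1,0]$, that is, $-1\leq\Delta_hu\leq e^{2u}-1$. By density this holds for every $Z$. Elliptic estimates then show that $u$ depends continuously on $Z$ in the $C^1$ topology. Hence the \emph{energy}
\[
E(Z)=\int_\Sigma\bigl(\abs{\nabla u}_h^2+e^{2u}-1-2u\bigr)\,da_h\geq0
\]
is a continuous function on $\Proj$.

\subsection{The renormalized volume}
Write $M=\Hyp^3/\Gamma$, with limit set $\Lambda$ and domain of discontinuity $\Omega^+\sqcup\Omega^-$. Let $\sigma$ be a conformal metric on $\partial_\infty M$. For each $z\in\Omega^\pm$, remove from $\Hyp^3$ the horoball of points whose visual metric exceeds $e^{2r}\sigma$ at $z$. Let $N_r(\sigma)\subset M$ be the quotient of what remains. It is compact and convex once $r$ is large in terms of the $C^{1,1}$ norm of $\log(\sigma/h)$, and then
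\[
W(\sigma)=\Vol(N_r(\sigma))-\frac14\int_{\partial N_r(\sigma)}H\,da-2\pi r\abs{\chi(\Sigma)}
\]
is independent of $r$. Here $H$ is the sum of the principal curvatures. By definition $V_R(M)=W(h)$.

The set $N_r(\tau)$ is the $r$-neighbourhood of $CM$. Its boundary is $C^{1,1}$, and
\begin{equation}\label{eq:core}
\lim_{r\to0}\int_{\partial N_r(\tau)}H\,da=L,\qquad W(\tau)=\Vol(CM)-\tfrac14L .
\end{equation}
In particular $V_R$ vanishes on Fuchsian manifolds. See \cite[\S\S3, 4.1]{Sch13} and \cite{BBB}; our additive normalization is that of \cite{BBB}.

\begin{theorem}[{\cite{KS08}, \cite{GMS}, \cite[\S3.6]{Sch13}}]\label{thm:W}
\leavevmode
\begin{enumerate}
\item (Polyakov's formula.) For every smooth function $u$ on $\partial_\infty M$,
\[
W(e^{2u}h)=W(h)-\frac14\int_{\partial_\infty M}\bigl(\abs{\nabla u}_h^2-2u\bigr)\,da_h .
\]
\item Let $q$ be the quadratic differential on $c^+$ given by the Schwarzian derivative of a Riemann map onto $\Omega^+$. The function $V_R$ is smooth in $(c^-,c^+)$. If $c^-$ is fixed and $c^+$ has velocity $\nu$, then $\abs{\dot V_R}=\abs{\re\int_\Sigma q\nu\,dx\,dy}$.
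\end{enumerate}
\end{theorem}

Nehari's inequality \cite{Neh} says that $\abs{q}\leq\frac32\rho$. Therefore
\begin{equation}\label{eq:nehari}
\norm{q}\leq C_g:=3\sqrt{\pi}\,(g-1)^{1/2}.
\end{equation}

The next identity makes the inequality $V_C^*\leq V_R$ of \cite[Theorem 3.7]{BBB} exact.

\begin{lemma}\label{lem:identity}
$V_C^*(M)=V_R(M)-\frac14E(Z^+)-\frac14E(Z^-)$.
\end{lemma}

\begin{proof}
We first check that Polyakov's formula applies to $\tau=e^{2u}h$. Take smooth functions $u_n\to u$ in $C^1$ with bounded second derivatives. For a fixed large $r$, the convex sets $N_r(e^{2u_n}h)$ converge to $N_r(\tau)$ in the Hausdorff topology. Their volumes converge, and by Steiner's formula so do their total mean curvatures.

Now \eqref{eq:core} gives $V_C^*(M)=W(\tau)-\frac14L$, and Theorem \ref{thm:graft}(2) gives $L=\int_{\partial_\infty M}(e^{2u}-1)\,da_h$. Substituting Polyakov's formula for $W(\tau)$ proves the lemma.
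\end{proof}

\section{A quadratic bound of the renormalized volume}\label{sec:VR}

In this section we show that the Bers embedding $c^-\mapsto q$ is $\frac12$-Lipschitz for the Weil--Petersson norms. We use the fact that the Beurling transform, whose kernel is $-T$ with
\[
T(z,\zeta)=\frac1{\pi(z-\zeta)^2},
\]
is an isometry of $L^2(\C)$ \cite{Ahl}. The argument is an equivariant form of the kernel approach to Grunsky's inequality \cite{BS}. Reading the Weil--Petersson norm as the $L^2$ norm of a kernel is familiar from the universal Teichm\"uller space \cite{TT}.

Assume that $\infty\in\Lambda$. On a product of two of the domains $\Omega^\pm$, we write $\iint$ for the integral over the quotient by the diagonal action of $\Gamma$, and $\norm{\cdot}_\Gamma$ for the associated $L^2$ norm. Every kernel below is $\Gamma$-invariant as a $1$-form in each variable, so these make sense. To compute $\iint$, we may let \emph{either} variable run over a relatively compact fundamental domain, and the other over its whole domain. In particular $\norm{T}_\Gamma<\infty$ on $\Omega^+\times\Omega^-$.

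\begin{lemma}\label{lem:kernel}
If $\nu_\pm$ are harmonic Beltrami differentials on $\Omega^\pm/\Gamma$, then
\[
\Bigl|\iint\nu_+(z)\,\nu_-(\zeta)\,T(z,\zeta)^2\Bigr|\leq\frac1{12\pi}\norm{\nu_+}\,\norm{\nu_-}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\Omega^\pm)$ onto the antiholomorphic functions. It satisfies
\begin{equation}\label{eq:proj}
\int\alpha f=\int(\Pi\alpha)f\qquad\text{for every holomorphic }f\in L^2 .
\end{equation}
On $\Omega^+$ we have $\Pi\alpha(z)=\int B(\cdot,z)\,\alpha$, where $B$ is the Bergman kernel, holomorphic in its first variable.

Let $R_+$ be the projection of $\nu_+(z)T(z,\zeta)$ in the variable $z$, and let $R_-$ be the projection of $\nu_-(\zeta)T(z,\zeta)$ in the variable $\zeta$. For $z,s\in\Omega^+$ put
\[
F(z,s)=\int_{\Omega^+}\nu_+\,B(\cdot,z)\,B(\cdot,s).
\]
Thus $F$ is symmetric and $F(z,\cdot)=\Pi(\nu_+B(\cdot,z))$. All these kernels have finite $\Gamma$-norm, since $\nu_\pm$ are bounded. By \eqref{eq:proj},
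\[
R_+(z,\zeta)=\int_{\Omega^+}\nu_+\,B(\cdot,z)\,T(\cdot,\zeta)=\int_{\Omega^+}F(z,\cdot)\,T(\cdot,\zeta).
\]
So $-R_+(z,\cdot)$ is the restriction to $\Omega^-$ of the Beurling transform of $F(z,\cdot)$. It is therefore holomorphic, and $\norm{R_+}_\Gamma\leq\norm{F}_\Gamma$. Applying \eqref{eq:proj} first in $z$ and then in $\zeta$ gives
\begin{equation}\label{eq:two}
\iint(\nu_+T)(\nu_-T)=\iint R_+\,(\nu_-T)=\iint R_+R_- .
\end{equation}

The same two steps on $\Omega^+\times\Omega^+$, with the complex conjugate of \eqref{eq:proj} in the second, give
\[
\iint\nu_+(s)\,\overline{\nu_+(z)}\,B(s,z)^2=\iint F(z,s)\,\overline{\nu_+(z)B(z,s)}=\norm{F}_\Gamma^2 .
\]
Write $\nu_+=\bar\phi/\rho$. Then $\int_{\Omega^+}\overline{\nu_+}\,B(s,\cdot)^2=\phi(s)/12\pi$. Indeed, by conformal invariance it suffices to check this at the centre of the unit disc, where it reads
\[
\frac1{4\pi^2}\int_{\abs z<1}(1-\abs z^2)^2\,\phi(z)\,dx\,dy=\frac{\phi(0)}{12\pi}.
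\]
Hence $\norm{R_+}_\Gamma^2\leq\norm F_\Gamma^2=\norm{\nu_+}^2/12\pi$. By symmetry $\norm{R_-}_\Gamma^2\leq\norm{\nu_-}^2/12\pi$. The lemma follows from \eqref{eq:two} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:VR}
Every quasi-Fuchsian manifold $M$ satisfies
\[
V_R(M)\leq\int_0^{\dWP(c^-,c^+)}\min\{s/2,\,C_g\}\,ds .
\]
\end{proposition}

\begin{proof}
Fix the upper conformal structure and move the lower one with velocity $\nu_-$. The classical formula for the derivative of the Bers embedding \cite{Ahl} reads, on $\Omega^+$,
\[
\dot q(z)=-\frac6\pi\int_{\zeta\in\Omega^-}\frac{\nu_-(\zeta)}{(z-\zeta)^4}=-6\pi\int_{\Omega^-}\nu_-\,T(z,\cdot)^2 .
\]
Pairing with an arbitrary $\nu_+$ and applying Lemma \ref{lem:kernel}, we find $\norm{\dot q}\leq\frac12\norm{\nu_-}$. Since $q=0$ in the Fuchsian case, $\norm q\leq\frac12\dWP(c^-,c^+)$ for every quasi-Fuchsian manifold.

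Now fix the lower structure $c^-$, and move the upper one from $c^-$ to $c^+$ along a path of unit speed. At time $s$, the preceding bound, Theorem \ref{thm:W}(2) and \eqref{eq:nehari} give $\abs{\dot V_R}\leq\norm q\leq\min\{s/2,C_g\}$. Integrate, and take the infimum over all paths.
\end{proof}

\section{A lower bound of the energy}\label{sec:energy}

We now compare the energy of $Z=\Gr_\mu m\in\Proj(c)$ with $\dWP(c,m)$. Lemma \ref{lem:twopoint} will show that $m$ is a coordinate on $\Proj(c)$ in which $dE=2\,dL_\mu$. The coordinate property is due to Dumas and Wolf \cite[Corollary 1.3]{DW}, and the formula is related to the variation formulas of \cite{KS09}; we obtain both directly. Lemma \ref{lem:gradient} then bounds this differential from below. Analysis of \eqref{eq:liouville} on grafted surfaces also underlies the work of Scannell and Wolf \cite{SW}.

In the three lemmas, derivatives and integrals refer to $\tau$, and integrals are over the whole surface, unless we say otherwise.

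\begin{lemma}\label{lem:twopoint}
Let $Z=\Gr_\mu m$ and $Z'=\Gr_{\mu'}m'$ lie in the same fibre $\Proj(c)$, with Thurston metrics $\tau$ and $\tau'=e^{2v}\tau$. Then
\[
E(Z')-E(Z)\geq\int\abs{\nabla v}^2+2\bigl(L_\mu(m')-L_\mu(m)\bigr).
\]
\end{lemma}

\begin{proof}
Both sides are continuous, and $\Proj\to\Teich$ is a bundle, so we may assume that $Z$ is simple, with $\mu=t\gamma$. Substitute $u'=u+v$ in the definition of $E$, integrate by parts and use \eqref{eq:liouville}:
\begin{align*}
E(Z')-E(Z)&=\int\Bigl(\abs{\nabla v}^2+e^{2v}-1-2v\,(\Delta u+e^{-2u})\Bigr)\\
&=\int\abs{\nabla v}^2+\int_S(e^{2v}-1-2v)+\int_A(e^{2v}-1).
\end{align*}
The integral over $S$ is nonnegative, and the one over $A$ is at least $2\int_A(e^v-1)$. By Theorem \ref{thm:graft}(3), every circle $\gamma\times\{y\}$ has $\tau'$-length at least $L_\gamma(m')$. Hence $\int_Ae^v\geq tL_\gamma(m')$, while $A$ has area $tL_\gamma(m)$.
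\end{proof}

\begin{lemma}\label{lem:monotone}
Fix $m$ and $\gamma$, and put $E(t)=E(\Gr_{t\gamma}m)$. Then $E(t)/t^2$ is nonincreasing for $t>0$.
\end{lemma}

\begin{proof}
Fix $t$, and set $\eta=1-e^{-2u}\in[0,1)$ and $D=\abs{\nabla u}^2$. Then
\[
\nabla\eta=2(1-\eta)\nabla u,\qquad\Delta u=\eta-\mathbf 1_A ,
\]
and, since $da_h=(1-\eta)\,da_\tau$,
\begin{equation}\label{eq:series}
E(t)=\int\bigl(D+\eta+(1-\eta)\log(1-\eta)\bigr)\geq\int\bigl(D+\tfrac12\eta^2+\tfrac16\eta^3\bigr).
\end{equation}
On Lipschitz functions, consider the concave functional
\[
J_t(v)=\int\bigl(1-e^{-2v}-\abs{\nabla v}^2\bigr)-2\int_Sv .
\]
Its Euler--Lagrange equation is \eqref{eq:liouville}, so $u$ maximizes it. Multiplying \eqref{eq:liouville} by $u$ gives $\int_Su=\int(ue^{-2u}-D)$, whence $J_t(u)=E(t)$.

Transport $u$ to $\Gr_{s\gamma}m$ by stretching $A$ linearly in $y$, and use it as a competitor for $J_s$. This gives
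\[
E(s)\geq E(t)+\Bigl(\frac st-1\Bigr)\int_A(\eta-u_x^2)-\Bigl(\frac ts-1\Bigr)\int_Au_y^2 .
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\int_A(\eta+u_y^2-u_x^2)\leq2E(t).
\end{equation}
Indeed, letting $s$ increase to $t$ then shows that the continuous function $E(t)/t^2$ has nonpositive upper left derivative everywhere.

Let $X=(\Delta u)\nabla u-\frac12\nabla D$. Bochner's formula reads $\divr X=2\det\Hess u-KD$, where $K$ is the curvature of $\tau$. Thus
\[
\divr X\leq\tfrac12\eta^2+D\ \text{ on }S,\qquad
\divr X\leq2u_{xx}\Delta u=-2(1-\eta)u_{xx}\ \text{ on }A .
\]
Multiply by $\eta$, and integrate by parts along the circles of $A$. Since $(1-2\eta)(1-\eta)\leq1$, we obtain
\[
\int\eta\divr X\leq\int_S\bigl(\tfrac12\eta^3+\eta D\bigr)+4\int_Au_x^2 .
\]
The normal component of $X$ along $\partial A$ is $u_{xx}u_y-u_xu_{xy}$. It is the same on both sides, because $u$ is $C^1$. We may therefore integrate by parts twice on the whole surface:
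\[
\int\eta\divr X=\int(1-\eta)\bigl(2D^2-3D\,\Delta u\bigr)\geq3\int_A(1-2\eta)D-3\int_S\eta D .
\]
Comparing the last two displays gives
\[
\int_A\bigl(D-\tfrac43u_x^2\bigr)\leq2\int_A\eta D+\int_S\bigl(\tfrac43\eta D+\tfrac16\eta^3\bigr),
\]
and in particular $\int_A(u_y^2-u_x^2)\leq\int(2\eta D+\frac16\eta^3)$. Add to this the identity
\[
\int_A\eta=\int\eta\,(\eta-\Delta u)=\int\bigl(\eta^2+2(1-\eta)D\bigr).
\]
The left side of \eqref{eq:goal} is then at most $\int(2D+\eta^2+\frac16\eta^3)$, which is at most $2E(t)$ by \eqref{eq:series}.
\end{proof}

We next let $t$ tend to $0$. The gradient computation in the following proof is a form of Riera's formula \cite{Rie}, and a smooth counterpart appears in \cite{Maz21}.

\begin{lemma}\label{lem:gradient}
Every $Z=\Gr_\mu m$ satisfies $2E(Z)\leq\norm{(dL_\mu)_m}^2$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\mu=t\gamma$. On $(\Sigma,m)$, let $(x,y)$ be Fermi coordinates along $\gamma$, and let $\delta_\gamma$ be the length measure of $\gamma$. Solve $2w-\Delta_mw=\delta_\gamma$. The solution is continuous and is smooth up to $\gamma$ from each side, and $w_y$ jumps by $-1$ across $\gamma$. Put
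\[
I=\int_\gamma w=\int_S\bigl(\abs{\nabla w}^2+2w^2\bigr)>0 .
\]

Extend $\nabla w$ from $S$ to a vector field $Y$ on $\Gr_{t\gamma}m$ as follows. On $A$, take $Y$ parallel to $\partial_y$ and affine in $y$, with the same normal component as $\nabla w$ along $\partial A$. Then $\abs Y$ is bounded independently of $t$, and $\divr Y$ equals $2w$ on $S$ and $-1/t$ on $A$. With $\eta$ as in the preceding proof, the equation $\int\divr(\eta Y)=0$ gives
\[
\int_A\eta\leq2t\int_Sw\eta+2t\int\abs Y\abs{\nabla u}.
\]
Now $E(t)=J_t(u)=\int_A\eta-\int\abs{\nabla u}^2-\int_S(2u-\eta)$, and $2u-\eta\geq\frac12\eta^2$. Hence
\begin{align*}
E(t)&\leq\int\bigl(2t\abs Y\abs{\nabla u}-\abs{\nabla u}^2\bigr)+\int_S\bigl(2tw\eta-\tfrac12\eta^2\bigr)\\
&\leq t^2\int\abs Y^2+2t^2\int_Sw^2=t^2\bigl(I+O(t)\bigr).
\end{align*}
By Lemma \ref{lem:monotone}, $E(t)\leq t^2I$ for all $t>0$.

It remains to show that $\norm{dL_\gamma}^2\geq2I$. On $(\Sigma,m)$, consider the distributional tensor
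\[
\psi=w\,m-\Hess w-\delta_\gamma\,dy^2 .
\]
It is traceless by the equation for $w$. The part $w\,m-\Hess w$ is Codazzi because $m$ is hyperbolic, and $\delta_\gamma\,dy^2$ is Codazzi because $\gamma$ is a geodesic. By Weyl's lemma, $\psi$ is the real part of a holomorphic quadratic differential. In particular it is smooth and divergence free, so it is orthogonal to $w\,m-\Hess w$. Therefore
\[
\int_\Sigma\abs\psi^2\,da_m=-\int_\gamma\psi(\partial_y,\partial_y)=\int_\gamma\psi(\partial_x,\partial_x)=\int_\gamma(w-w_{xx})=I .
\]
By \eqref{eq:WP}, $\psi$ is a tangent vector of norm $\sqrt{I/8}$. The first variation of length gives $dL_\gamma(\psi)=\frac12\int_\gamma\psi(\partial_x,\partial_x)=I/2$. Thus $\norm{dL_\gamma}^2\geq2I$.
\end{proof}

The passage from a gradient inequality to a distance inequality is a standard descent argument, in the spirit of \cite{Eke,OV}.

\begin{proposition}\label{prop:energy}
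If $Z_0=\Gr_{\mu_0}m_0$ lies in $\Proj(c)$, then $E(Z_0)\geq2\,\dWP(c,m_0)^2$.
\end{proposition}

\begin{proof}
\emph{The map $\Gr_\mu m\mapsto m$ is injective on $\Proj(c)$.} Suppose that $m=m'$ in Lemma \ref{lem:twopoint}. Applying the lemma in both orders shows that $v$ is constant and $E(Z)=E(Z')$. Since $e^{2u}-1-2u$ is strictly increasing for $u\geq0$, we get $\tau=\tau'$. Theorem \ref{thm:graft}(3) provides, for each of $Z$ and $Z'$, an open set of area $2\pi\abs{\chi(\Sigma)}$ on which $\tau$ is hyperbolic and defines the projective structure. As $\tau$ has nonpositive curvature, these two sets meet, by Gauss--Bonnet. The Schwarzian derivative of $Z'$ relative to $Z$ vanishes on their intersection, hence everywhere.

By invariance of domain, $m$ identifies $\Proj(c)$ with an open subset of $\Teich$. Lemma \ref{lem:twopoint}, again in both orders, gives
\[
2\bigl(L_\mu(m')-L_\mu(m)\bigr)\leq E(Z')-E(Z)\leq2\bigl(L_{\mu'}(m')-L_{\mu'}(m)\bigr).
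\]
Since $\mu'\to\mu$ as $m'\to m$, the energy is differentiable in this coordinate, with $dE=2\,dL_\mu$. Lemma \ref{lem:gradient} now says that
\begin{equation}\label{eq:slope}
\bigl\lVert d\sqrt{E/2}\,\bigr\rVert\geq1\qquad\text{wherever }E>0 .
\end{equation}

\emph{The energy is proper on $\Proj(c)$} (compare \cite{Tan}). A bound on $E$ bounds the area of $\tau$, and hence $L_\mu(m)$. For every closed curve $\alpha$, Theorem \ref{thm:graft}(3) shows that $L_\alpha(m)^2$ is at most this area times the extremal length of $\alpha$ on $c$. So $m$ stays in a compact set, and then so does $\mu$.

Fix $\lambda\in(0,1)$. By properness, the function
\[
G=\sqrt{E/2}+\lambda\,\dWP(m,m_0)
\]
attains its minimum on $\Proj(c)$ at some $Z_1$. Its second term is $\lambda$-Lipschitz in $m$, so \eqref{eq:slope} forces $E(Z_1)=0$. At $Z_1$ we thus have $u=0$, hence $\mu=0$ by Theorem \ref{thm:graft}(2), and hence $m=c$. It follows that
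\[
\lambda\,\dWP(c,m_0)=G(Z_1)\leq G(Z_0)=\sqrt{E(Z_0)/2}.
\]
Let $\lambda$ tend to $1$.
\end{proof}

\section{The bounds of the dual volume}\label{sec:dual}

\subsection{The lower bound}
The next statement was proved in \cite{Maz21} by means of a gradient flow. We obtain it by adapting the proof of Crofton's formula for total mean curvature \cite{San}.

\begin{proposition}\label{prop:positive}
Every quasi-Fuchsian manifold $M$ satisfies $V_C^*(M)\geq0$.
\end{proposition}

\begin{proof}
Let $N$ be the $r$-neighbourhood of $CM$, and let $\widetilde N\subset\Hyp^3$ be its lift. Consider pairs $(p,P)$, where $P$ is an oriented plane through the point $p$. Scale the invariant measure $dP$ on planes so that $da_P\,dP=d\mathrm{vol}\,dn$, where $dn$ is the uniform probability measure on unit normals at $p$.

Let $\mathcal Y$ be the set of pairs with $p\in\widetilde N$, modulo $\Gamma$. Its measure is $\abs{\mathcal Y}=\Vol(N)$. Let $\mathcal X$ be the set of pairs with $p\in\partial\widetilde N$, modulo $\Gamma$. We give it the measure $d\ell\,dP$, where $d\ell$ is arc length on $P\cap\partial\widetilde N$. By the coarea formula this is the finite measure $\sin\theta\,da\,dn$, where $\theta$ is the angle between $P$ and $\partial\widetilde N$. By Meusnier's formula, the curvature of $P\cap\partial\widetilde N$ in $P$ is almost everywhere $\kappa=\II(e,e)/\sin\theta$, where $e$ is its unit tangent. Averaging over $n$ gives
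\[
\int_{\mathcal X}\kappa=\frac12\int_{\partial N}H\,da .
\]

We discard two null sets of planes: those tangent to $\partial\widetilde N$, and those whose boundary meets $\Lambda$ in exactly one point. The second set is null because, among the circles with a given centre on the round sphere, at most two meet the Jordan curve $\Lambda$ exactly once. Split $\mathcal X=\mathcal X_0\sqcup\mathcal X_1$ and $\mathcal Y=\mathcal Y_0\sqcup\mathcal Y_1$, where the index $0$ means that $\partial P$ misses $\Lambda$.

If $\partial P$ misses $\Lambda$, the slice $P\cap\widetilde N$ is empty or a compact disc. By Gauss--Bonnet,
\[
\int_{\mathcal X_0}\kappa=\abs{\mathcal Y_0}+2\pi\,\varepsilon(r),
\]
where $\varepsilon(r)$ is the measure, modulo $\Gamma$, of the set of such planes that meet $\widetilde N$. It is finite because $N$ is compact. Since $\Lambda$ is connected, each such plane lies at positive distance from the convex hull of $\Lambda$. These sets of planes therefore decrease to the empty set as $r\to0$, and $\varepsilon(r)\to0$.

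If $\partial P$ meets $\Lambda$ at least twice, the slice contains the convex hull of $\partial P\cap\Lambda$ in its interior. The complement of this hull in $P$ is a union of disjoint half-planes. In each of them take Fermi coordinates, with metric $\cosh^2\!y\,dx^2+dy^2$ and $y>0$. Every ray $x=\mathrm{const}$ ends outside $\Lambda$, so it leaves the convex slice exactly once. Thus the boundary of the slice in this half-plane is a graph $y=y(x)$. Along it, Gauss--Bonnet reads
\[
\kappa\,d\ell=\sinh y\,dx-d\beta ,
\]
where $\beta=\arctan(y'/\cosh y)$, and $\sinh y\,dx$ is the area element under the graph.

Sliding $p$ at unit speed along the oriented boundary of its slice is a flow on $\mathcal X_1$, and it preserves the finite measure $d\ell\,dP$. The function $\beta$ is bounded, and its derivative along the flow, $\tanh y\cos\beta-\kappa$, is integrable. This derivative therefore has integral zero. The regions under the graphs are disjoint subsets of the slice, and they are defined equivariantly. Hence $\int_{\mathcal X_1}\kappa\leq\abs{\mathcal Y_1}$.

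Adding the two cases gives $\frac12\int_{\partial N}H\,da\leq\Vol(N)+2\pi\varepsilon(r)$. Letting $r\to0$ and using \eqref{eq:core}, we obtain $\frac12L\leq\Vol(CM)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
The lower bound is Proposition \ref{prop:positive}. For the upper bound, put $a_\pm=\dWP(c^\pm,m^\pm)$ and $\delta=\dWP(m^-,m^+)$. Then $\dWP(c^-,c^+)\leq a_-+a_++\delta$. In Proposition \ref{prop:VR}, bound the integrand by $s/2$ for $s\leq a_-+a_+$, and by $C_g$ afterwards. Together with Proposition \ref{prop:energy}, this yields
\begin{align*}
V_R(M)&\leq\tfrac14(a_-+a_+)^2+C_g\,\delta\\
&\leq\tfrac12a_-^2+\tfrac12a_+^2+C_g\,\delta\\
&\leq\tfrac14E(Z^-)+\tfrac14E(Z^+)+C_g\,\delta .
\end{align*}
By Lemma \ref{lem:identity}, this says that $V_C^*(M)\leq3\sqrt\pi\,(g-1)^{1/2}\,\dWP(m^-,m^+)$. \qed

\end{document}
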